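# Euclidean fermionic field theories at arbitrary coupling, up to the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Vecchi, Fresta and Gubinelli constructed a quartic Grassmann measure on $\mathbb R^d$ and its stochastic quantisation by a forward-backward stochastic differential equation (FBSDE). They assumed a small coupling and a free field of regularity $-\gamma$ with $\gamma<\min\{d/4,1\}$. We treat every positive coupling and every $0<\gamma\le d/4$, including the critical endpoint. For every mass and every non-zero external field, we remove both cutoffs and obtain a non-Gaussian measure with exponentially decaying correlations. At zero field the same holds for large mass. For subcritical $\gamma$ and arbitrary mass, we bound all zero-field correlations uniformly in the cutoffs. The main tools are a Lee–Yang theorem and a resulting Harnack inequality for correlation functions.

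**Keywords:** stochastic quantisation, Grassmann measures, Lee–Yang theorem, renormalisation group

**A.M.S. subject classification:** 60H30, 81T08, 81T16

# 1 Introduction

Let $d\ge1$ and $0<\gamma\le d/4$, and set
$$\alpha:=d-2\gamma,\qquad \delta:=d-4\gamma,\qquad G:=(1-\Delta)^{-\alpha/2}.$$
Let $\psi=(\psi^\pm_\sigma)_{\sigma=\uparrow,\downarrow}$ be the Grassmann Gaussian field whose non-zero covariances are $\omega(\psi^-_\sigma(x)\psi^+_\sigma(y))=G(x-y)$, and write $n_\sigma:=\psi^+_\sigma\psi^-_\sigma$. We study its Gibbsian perturbation by $\lambda\int n_\uparrow n_\downarrow$ with $\lambda>0$. The model is subcritical if $\delta>0$ and critical if $\delta=0$. It was constructed in [DFG22, Theorems 1.1 and 1.3] for $\gamma<\min\{d/4,1\}$ and small $\lambda$.

We use the scale decomposition of [DFG22]:
$$G_t:=\frac1{\Gamma(\alpha/2)}\int_{4^{-t}}^\infty \zeta^{\alpha/2-1}e^{-\zeta(1-\Delta)}\,d\zeta\quad(t\ge1),\qquad G_t:=tG_1\quad(t\le1),\qquad G_{s,t}:=G_t-G_s .$$
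For $L\in\mathbb N\cup\{\infty\}$, a superscript $L$ on a covariance denotes its periodisation. Let $X^L_t$ be the $L$-periodic Grassmann Brownian martingale with covariance $G_t^L$ from [DFG22, Section 3.3], taken with lattice spacing zero. Let $\omega_t$ be the associated conditional expectation.

We cut off the ultraviolet by stopping at time $N\in\mathbb N$. The potential is
$$V^{L,N}(\psi):=\int_{\mathbb T^d_L}\Big[\lambda_Nn_\uparrow n_\downarrow-\sum_\sigma\psi^+_\sigma P_N(-\Delta)\psi^-_\sigma-\mu z^+_N(n_\uparrow+n_\downarrow)-ihz^-_N(n_\uparrow-n_\downarrow)\Big]dx.\tag{1.1}$$
The polynomial $P_N$ contains the counterterms, $\mu\in\mathbb R$ is a finite mass, and $h$ is an external field. The potential of [DFG22] corresponds to $h=0$ and constant $P_N$. The regularised measure is
$$\omega^{L,N}(A):=\frac{\omega\big(A(X^L_N)\,e^{V^{L,N}(X_N^L)}\big)}{\omega\big(e^{V^{L,N}(X^L_N)}\big)},\qquad A\in\mathcal A .$$
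Here $\mathcal A$ is the polynomial algebra generated by the variables $\psi(f)$, each of which is one component of the field tested against a Schwartz function.

## 1.1 Methodology and main results

Put $(\nabla V)^\mp_\sigma:=\pm\,\delta V/\delta\psi_\sigma^\pm$, with left derivatives. The FBSDE of [DFG22] reads
$$d\Psi_t=\dot G_t\,\omega_t\big(\nabla V^{L,N}(\Psi_N)\big)\,dt+dX^L_t,\qquad \Psi_0=0,\qquad t\le N.\tag{1.2}$$
We set $\Psi_t:=\Psi_N$ for $t>N$. With $\varrho_\eta(x):=(1+|x|^2)^{-\eta/2}$, we use the norms
$$\|\Psi\|_{a,\eta}:=\sup_{t,x}2^{-at}\varrho_\eta(x)\|\Psi_t(x)\| .$$

Whatever the coupling, the renormalisation group controls the small scales. It controls the large scales as well when $\mu$ or $h$ is large. To leave this regime, we prove that the partition function has no zeros for $h$ in $\mathbb H:=\{\operatorname{Re}h>0\}$. This gives a Harnack inequality, with constants independent of the cutoffs and of the coupling, which carries estimates from large $h$ to all of $\mathbb H$. The point $h=0$ is reached through an auxiliary probability measure.

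The coupling is specified as follows.

- If $\delta>0$, we fix **any** $\lambda>0$. We put $g_j:=\lambda2^{-\delta j}$ and $\varepsilon_N:=2^{-N}$.
- If $\delta=0$, the coupling is a running one, $g_j\asymp1/j$, defined in Section 4.2. The theory is labelled by the scale $j_0$ at which $g_j$ takes a fixed small value. We allow **any** $j_0\in\mathbb N$, so nothing is assumed small at unit scale. We put $\varepsilon_N:=1/N$.

Implicit constants do not depend on $L$ or $N$ unless indicated.

**Theorem 1.1.** *There are $\lambda_N,z_N^\pm>0$ and real polynomials $P_N$ of degree at most $\max\{0,3\gamma-d/2\}$, all independent of $L,\mu,h$, with the following properties. If $\delta>0$, then $\lambda_N=\lambda$ and $z_N^\pm=1$. If $\delta=0$, then $\lambda_N\asymp1/N$. Moreover, for all $\mu\in\mathbb R$ and $h\in\mathbb H\cup\{0\}$, for $N$ large and $\theta,\eta>0$ small:*

1. *For every $L\in\mathbb N$, equation (1.2) has a unique solution $\Psi^{L,N}$, and $\Psi_N^{L,N}$ has law $\omega^{L,N}$.*
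2. *If $h\ne0$ or $\delta>0$, then for every $L\in\mathbb N$ the solutions are bounded in $\|\cdot\|_{\gamma,0}$ and have a limit $\Psi^L$, with $\|\Psi^{L,N}-\Psi^L\|_{\gamma+\theta,0}\lesssim_L\varepsilon_N^\theta$.*
3. *There are thresholds $\mu_0$ and $h_0(\mu)$ with the following property. Suppose that $h=0$ and $\mu\ge\mu_0$, or that $h$ is real and $h\ge h_0(\mu)$. Then the solutions are bounded in $\|\cdot\|_{\gamma,0}$ uniformly in $L$ and have a limit $\Psi$, with*
$$\|\Psi^{L,N}-\Psi\|_{\gamma+\theta,\eta}\lesssim\varepsilon_N^\theta+L^{-\eta}.$$

We call the parameter range in part 3 the *massive regime*. Absorbing $\mu_0$ into the counterterm, part 3 extends the estimate (1.10) of [DFG22] to all couplings and all $\gamma\le d/4$. It also shows that no derivative counterterm is needed when $\gamma<(d+2)/6$. A large mass does make the model effectively weakly coupled. The other statements go beyond that situation.

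**Theorem 1.2.** *Let $\mu\in\mathbb R$ and $h\in\mathbb H$, or let $h=0$ and $\mu\ge\mu_0$. Then $\omega^{L,N}$ converges on $\mathcal A$ as $L,N\to\infty$ to a functional $\omega^V$, which is holomorphic in $h\in\mathbb H$. Furthermore:*

1. *There is $c>0$ such that the following holds. If $f_1,\dots,f_m$ and $f_{m+1},\dots,f_k$ are supported in two sets at distance $D$, then*
$$\Big|\operatorname{Cov}_{\omega^V}\Big(\prod_{i\le m}\psi(f_i);\prod_{i>m}\psi(f_i)\Big)\Big|\lesssim_k e^{-cD}\prod_i\|f_i\|_{W^{\ell,1}\cap W^{\ell,\infty}},\qquad \ell:=\lfloor\alpha\rfloor+1 .$$
2. *Let $F\neq0$ be real with $\hat F\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Put $F_j:=2^{(d-\gamma)j}F(2^j\cdot)$ and $n_{\sigma,j}:=\psi^+_\sigma(F_j)\psi^-_\sigma(F_j)$, so that $|\omega(n_{\sigma,j})|\asymp1$. Then, as $j\to\infty$,*
$$|\omega^V(n_{\sigma,j})-\omega(n_{\sigma,j})|\lesssim g_j,\qquad |\operatorname{Cov}_{\omega^V}(n_{\uparrow,j};n_{\downarrow,j})|\asymp g_j .$$
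*In particular, $\omega^V$ is not Gaussian.*

**Theorem 1.3.** *Let $\delta>0$ and $h=0$. For every $\lambda>0$ and $\mu\in\mathbb R$ there is $C$ such that, for all $k$, all $L$ and all large $N$,*
$$|\omega^{L,N}(\psi(f_1)\cdots\psi(f_k))|\le C^k\prod_i\sup_x(1+|x|)^{2d+2}|f_i(x)| .$$
*Hence every sequence $L,N\to\infty$ has a subsequence along which $\omega^{L,N}$ converges on $\mathcal A$.*

**Remark 1.4.** We do not prove uniqueness, clustering or non-triviality of the limits in Theorem 1.3 when $\mu<\mu_0$. We do not remove the cutoffs when $\delta=0$, $h=0$ and $\mu<\mu_0$. Outside the massive regime, the limit $L\to\infty$ is obtained for the measure, and not in norm for the process. Unlike [DFG22], we do not discretise space, and we do not estimate the terminal value $\Psi_\infty$ in Besov norms.

## 1.2 Comparison with the literature

**Constructive fermionic theories.** The stochastic setting is that of [ABDG22, DFG22]. Remark 1.2 of [DFG22] anticipates that further counterterms remove the condition $\gamma<1$ at small coupling. The critical Gross–Neveu model was constructed in [GK85, FMRS86]. Duch [Duc24] gave a new construction, coupled it to the free field, and observed that his method applies to symplectic fermions. The infrared behaviour of the present model near $\gamma=d/4$ is studied in [GMR21]. All these constructions are at weak coupling. Section 4 adapts their standard tools, with Wick ordering as in [Sal99].

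**Lee–Yang theorems.** Continuing from a large external field to every non-zero field is a classical strategy for ferromagnets and bosonic fields [PL74, Spe74, GRS75, FR17]. Salmhofer and Seiler [SS91] used Lee–Yang zeros for strongly coupled lattice fermions. Recent Lee–Yang theorems cover fermionic lattice Hamiltonians [RMZT26] and Gutzwiller-projected states [Gut26].

Our proof uses the lemma of Lieb and Sokal [LS81], in the way it is used for expected characteristic polynomials in [MSS15, KLS20]. At zero field we also use Newman's moment inequalities [New75] and a form of Lieb's spin-reflection positivity [Lie89]. We are not aware of an earlier use of these ideas to remove both cutoffs from a strongly coupled Grassmann measure.

**Structure of the paper.** Section 2 reduces the FBSDE to the non-vanishing of partition functions. Section 3 proves the Lee–Yang theorem and its consequences. Section 4 controls the small scales. Section 5 proves the three theorems.

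# 2 Grassmann stochastic analysis

## 2.1 Fields and functionals

Let $\mathcal G_t$ be the closed unital algebra generated by the $X^L_s(x)$ with $s\le t$, and let $\mathcal G:=\mathcal G_\infty$. This is a supercommutative Banach algebra, and $\omega_t:\mathcal G\to\mathcal G_t$ is a contraction. Fields take values in the odd part of $\mathcal G$, or of another such algebra.

For a label $a=(\pm,\sigma,\nu)$ with $|\nu|\le\ell$, write $\psi_a:=\partial^\nu\psi^\pm_\sigma$. For $0\le\eta\le1$ set
$$|\psi|_{t,\eta}:=\max_a\sup_x2^{-(\gamma+|\nu|)t}\varrho_\eta(x)\|\psi_a(x)\|,\qquad|\psi|_t:=|\psi|_{t,0}.$$
Solutions of (1.2) are understood to be periodic, continuous in $|\cdot|_0$, and adapted to $(\mathcal G_t)$.

By the Fock representation (A.9) and Corollary 3.26 of [DFG22], there is $\kappa=\kappa(d,\gamma)$ such that, for $s\le t$,
$$|X^L_t-X^L_s|_t\le\kappa\min\{1,|t-s|^{1/2}\},\qquad|X^L_t-X^\infty_t|_{t,\eta}\lesssim L^{-\eta}.\tag{2.1}$$
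The same representation and Plancherel's theorem give $|\int_0^tQ_s\,dX^L_s|_t\le\kappa$ for Fourier multipliers $Q_s$ bounded by $1$.

A *functional* is a series
$$A(\psi)=\sum_{k}\sum_{\mathbf a}\int A_{\mathbf a}(dx)\,\psi_{a_1}(x_1)\cdots\psi_{a_k}(x_k),$$
where the $A_{\mathbf a}$ are finite measures on $(\mathbb T_L^d)^k$. Let $[A]_R$ be the infimum of $\sum R^k\|A_{\mathbf a}\|$ over all representations. This norm is submultiplicative, and it bounds $\|A(\psi)\|$ for $|\psi|_0\le R$.

Let $\mathcal L_C$ contract one pair $\psi^-_\sigma\psi^+_\sigma$ with the covariance $C$, so that $e^{\mathcal L_C}$ is the Gaussian convolution. We say that $C$ has *Gram constant* $\kappa$ if its derivatives $\partial^\nu_x\partial_y^{\nu'}C(x-y)$, $|\nu|,|\nu'|\le\ell$, have the form $\langle u_{x,\nu},v_{y,\nu'}\rangle$ with vectors of norm at most $\kappa$. In that case the Gram inequality for determinants gives
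$$[e^{\pm\mathcal L_C}A]_R\le[A]_{R+\kappa}.\tag{2.2}$$

## 2.2 The forward equation

Fix $L,N<\infty$ and set
$$U_t:=\exp(\mathcal L_{G^L_{t,N}})\,e^{V^{L,N}},\qquad Z_t:=U_t(0).$$
The functional $U_t$ has finite norm for every $R$.

**Lemma 2.1.** *Assume that $Z_t\ne0$ on $[0,N]$. Then (1.2) is equivalent to*
$$\Psi_t=X_t^L+\int_0^tB_s(\Psi_s)\,ds,\qquad B_t:=\dot G_t\nabla U_t/U_t.\tag{2.3}$$
*There is at most one solution, and it satisfies $\omega(A(\Psi_t))=Z_0^{-1}\omega\big(A(X^L_t)e^{V^{L,N}(X^L_N)}\big)$ for $A\in\mathcal A$.*

**Proof.** The element $U_t(\psi)-Z_t$ is a limit of nilpotent elements of the even subalgebra, which is commutative. It therefore lies in the radical. Hence $U_t(\psi)$ is invertible and $B_t$ is locally Lipschitz. So (2.3) has at most one continuous solution, and Picard iteration shows that it is adapted.

Let $A_t$ be the Gaussian convolution of an entire functional, so that $\partial_tA_t+\mathcal L_{\dot G^L_t}A_t=0$. Then $F_t:=A_t/U_t$ satisfies
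$$\partial_tF_t+\mathcal L_{\dot G_t^L}F_t+DF_t\cdot B_t=0 .$$
Let $\Psi_t=X^L_t+\int_0^tb_s\,ds$ with $b$ bounded and adapted. Expand $F$ to second order along a partition, as in [DFG22, Lemma 3.7]. By (2.1), the third-order errors sum to zero in the limit. The increments of $X^L$ are centred and independent of the past, so
$$\omega_s(F_t(\Psi_t))-F_s(\Psi_s)=\int_s^t\omega_s\big(DF_r(\Psi_r)\cdot(b_r-B_r(\Psi_r))\big)dr.\tag{2.4}$$

Take $A_t=\nabla U_t$. If $\Psi$ solves (2.3), then (2.4) gives (1.2). Conversely, if $\Psi$ solves (1.2), then $R_s:=\omega_s(\nabla V^{L,N}(\Psi_N))-F_s(\Psi_s)$ satisfies
$$R_s=\int_s^N\omega_s\big(DF_r(\Psi_r)\cdot\dot G_rR_r\big)dr .$$
Gronwall's lemma gives $R=0$, which is (2.3). The formula for the law is (2.4) with $A_s=\exp(\mathcal L_{G^L_{s,t}})(AU_t)$. $\square$

In finite dimension, nilpotency gives global existence [ABDG22]. The next lemma provides a substitute on the torus: on a bounded time interval, the noise may be assumed small.

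**Lemma 2.2.** *Let $L,J<\infty$ and $\rho>0$. There are a supercommutative Banach algebra $\hat{\mathcal G}\supset\mathcal G$, a bounded homomorphism $\pi:\hat{\mathcal G}\to\mathcal G$, and a continuous $\hat{\mathcal G}$-valued process $\hat X$ with $\pi\hat X=X^L$, such that*
$$\sup_{t\le J}|\hat X_t|_0\le\rho,\qquad\hat X_t-\hat X_J=X_t^L-X^L_J\quad(t\ge J).$$
*If $Z_t\neq0$ on $[0,N]$, then $\pi$ maps solutions of (2.3) driven by $\hat X$ to solutions driven by $X^L$, and (1.2) has a solution.*

**Proof.** Truncate the Fourier series of $X^L$ and interpolate linearly in time. On $[0,J]$ this gives
$$X^L=X'+\sum_{k\le n}\theta_k\varphi_k,\qquad|X'_t|_0\le\rho/2,$$
with odd elements $\theta_k\in\mathcal G$ and scalar-valued functions $\varphi_k$.

Adjoin new odd generators $\vartheta_1,\dots,\vartheta_n$, with the norm $\|\sum_S a_S\vartheta^S\|:=\sum_S\|a_S\|\rho_1^{|S|}$. Define $\pi(\vartheta_k):=\theta_k$ and $\hat X:=X'+\sum\vartheta_k\varphi_k$ on $[0,J]$, and take $\rho_1$ small. The map $\pi$ commutes with the entire functionals $U_t$ and $\nabla U_t$, hence with $B_t$.

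For existence, take $J=N$. Since $B_t(0)=0$ and $B_t$ is uniformly Lipschitz near $0$, the equation driven by $\hat X$ has a global solution when $\rho$ is small. $\square$

# 3 The Lee–Yang approach

In this section $L<\infty$, and $\psi$ has covariance $\Gamma=G^L_{t,N}$. The potential $V$ is (1.1) with any $\lambda_N=\lambda>0$. We absorb $\mu$ into a real polynomial $P$, and $z_N^-$ into $h$. We allow $h$ to take a value $h_y$ on each unit cube $y\in\mathbb Z^d/L\mathbb Z^d$.

## 3.1 Zeros of the partition function

Let $s_\uparrow:=1$ and $s_\downarrow:=-1$. An *elementary observable* is
$$O=O_\sigma(f)+ic,\qquad O_\sigma(f):=-is_\sigma\,\psi^+_\sigma(f)\psi^-_\sigma(\bar f),\qquad f\in L^2(\mathbb T^d_L),\quad c\in\mathbb R .$$
Given $n\ge0$ such observables, set
$$Z(h,u):=\omega\Big(\prod_{k\le n}(1+u_kO_k)\,e^V\Big),\qquad Z(h):=Z(h,0).$$
A function is *stable* if it has no zero with all its variables in $\mathbb H$.

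**Theorem 3.1.** *The function $Z(h,u)$ is stable, and $Z(h)>0$ for every real constant $h$.*

**Proof.** *Positivity.* Let $A\mapsto\bar A$ be the antilinear homomorphism given by $\psi^+_\uparrow(x)\mapsto\psi^-_\downarrow(x)$ and $\psi^-_\uparrow(x)\mapsto-\psi^+_\downarrow(x)$. It conjugates Gaussian expectations. It maps $n_\uparrow$ to $n_\downarrow$ and $O_\uparrow(f)$ to $O_\downarrow(f)$.

For an even polynomial $A$ in $\psi_\uparrow$, put
$$A_m(x):=\omega\Big(A\,n_\uparrow(x_1)\cdots n_\uparrow(x_m)\,e^{-\int\psi^+_\uparrow(P+ih)\psi^-_\uparrow}\Big).$$
The two spins are independent. Expanding in $\lambda$, we get for real $h$
$$\omega(A\bar Be^V)=\sum_{m\ge0}\frac{\lambda^m}{m!}\int A_m(x)\overline{B_m(x)}\,dx.\tag{3.1}$$
Hence $Z(h)\ge0$. If $Z(h)=0$, then every term with $A=B=1$ vanishes. The Fredholm determinant $\det(1+\Gamma(P+ih+z))$ then vanishes for all $z\in\mathbb C$. This is impossible when $ih+z\notin\mathbb R$.

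*The Lieb–Sokal step.* Suppose that a polynomial $A(z)+vB(z)$ is stable in $(v,z)$. We claim that $A+\partial_1B$ is stable or zero. We may assume $B\not\equiv0$. Then $B$ is stable, by Hurwitz's theorem as $v\to\infty$. Stability of $A+vB$ gives $\operatorname{Re}(A/B)\ge0$, and factorising $B$ in $z_1$ gives $\operatorname{Re}(\partial_1B/B)\ge0$. By the open mapping theorem, the sum of these two functions vanishes nowhere or everywhere. This proves the claim.

For $a>0$ the polynomial $1+av_1v_2$ is stable. Applying the claim twice to $(1+av_1v_2)D(z)$ shows that $1+a\partial_1\partial_2$ maps a stable polynomial $D$ to one that is stable or zero.

*Stability.* We may assume that all the constants $c$ vanish. Indeed $1+u(O+ic)=(1+icu)(1+u'O)$ with $1/u'=1/u+ic$, and $u\in\mathbb H$ implies $u'\in\mathbb H$.

Replace the integrals of the $\lambda$ and $h$ terms by Riemann sums on a grid with cell volume $v$. Give each site $x$ and spin $\sigma$ its own variable $h_{x\sigma}$. At $\lambda=0$ the resulting partition function is the polynomial
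$$D(h,u)=\prod_\sigma\det\Big(1+\Gamma^{1/2}\Big(P+is_\sigma\sum_xvh_{x\sigma}|\delta_x\rangle\langle\delta_x|+is_\sigma\sum_{k:\sigma_k=\sigma}u_k|f_k\rangle\langle f_k|\Big)\Gamma^{1/2}\Big).$$
Suppose that one of these operators has a null vector $\varphi$, with all variables in $\mathbb H$. The imaginary part of its quadratic form shows that $\varphi$ is orthogonal to all the corresponding vectors $\Gamma^{1/2}\delta_x$ and $\Gamma^{1/2}f_k$. Then $\varphi$ is a null vector for all values of the variables. Hence $D$ is stable or zero.

Since $n_\sigma(x)^2=0$ and $(-is_\uparrow)(-is_\downarrow)=1$, the grid partition function is
$$Z_{\rm grid}=\prod_x\Big(1+\frac\lambda v\,\partial_{h_{x\uparrow}}\partial_{h_{x\downarrow}}\Big)D .$$
So it is stable or zero. Now set $h_{x\sigma}=h_y$ for $x$ in the cube $y$, and refine the grid. The field is norm continuous, so $Z_{\rm grid}\to Z$ locally uniformly. By Hurwitz's theorem $Z$ is stable or zero, and positivity excludes zero. $\square$

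## 3.2 A Harnack inequality

Write $\omega_{(h)}$ for the normalised measure with constant field $h$.

**Corollary 3.2.** *For $h,h'\in\mathbb H$ and elementary observables $O_1,\dots,O_n$,*
$$|\omega_{(h)}(O_1\cdots O_n)|\le H^n\,|\omega_{(h')}(O_1\cdots O_n)|,\qquad H:=\frac{|h+\bar h'|+|h-h'|}{|h+\bar h'|-|h-h'|}.$$

**Proof.** Fix $u>0$ and let $R_k(h):=\omega_{(h)}\big(\prod_{i\le k}(1+uO_i)\big)$. By Theorem 3.1, $R_k$ has no zero in $\mathbb H$. Write $R_k/R_{k-1}=1+uS_k$. Varying only the $k$-th variable in Theorem 3.1 shows that $1+u'S_k\ne0$ for all $u'\in\mathbb H$, so $\operatorname{Re}S_k\ge0$.

Thus $R_k/R_{k-1}$ maps $\mathbb H$ holomorphically into itself. By the Schwarz–Pick lemma it does not increase the metric $|dz|/\operatorname{Re}z$. This metric dominates $|d\log|z||$, and the distance from $h$ to $h'$ is $\log H$. Hence $|R_n(h)|\le H^n|R_n(h')|$. Divide by $u^n$ and let $u\to\infty$. $\square$

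**Remark 3.3.** The constant $H$ is unchanged when $h$ and $h'$ are multiplied by $z^-_N$. Products of elementary observables control all moments. Indeed, a moment vanishes unless each spin has equally many $\psi^+$ and $\psi^-$, and
$$\psi^+(f)\psi^-(\bar g)=\tfrac14\sum_{k=0}^3i^k\,\psi^+(f+i^kg)\,\psi^-\big(\overline{f+i^kg}\big).\tag{3.2}$$

## 3.3 Bounds at zero field

Let $h^*$ be the field with $h^*_y:=(1+|y|)^{-d-1}$, where $|y|$ is the distance from $0$ on the torus.

**Proposition 3.4.** *Suppose that $Z(2h_0)\le e^{ML^d}Z(h_0)$ for some constant field $h_0>0$. Then, with $C=C(M,h_0,\lambda,d)$,*
$$Z(0)\ge e^{-CL^d}Z(h_0),\qquad|\omega_{(0)}(\psi(f_1)\cdots\psi(f_k))|\le C\,2^k\prod_i\|f_i/\sqrt{h^*}\|_{L^2(\mathbb T_L^d)}.$$

**Proof.** Attach each variable $u_k$ to both $O_\uparrow(f_k)$ and $O_\downarrow(f_k)$. In Steps 1 and 2 we work on a grid so fine that $Z(0)>0$ and the hypothesis holds with $M+1$. The conclusions then pass to the limit.

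*Step 1: positivity.* Let $\xi_x$ be independent centred real Gaussians of variance $\lambda/v$. Since $(-i(n_\uparrow-n_\downarrow))^2=2n_\uparrow n_\downarrow$, we have $Z(h,u)=\mathbb E\,D(h+\xi,u)$. For real arguments $D$ is the squared modulus of a determinant, so $Z\ge0$.

A stable polynomial which is positive on the positive orthant has each first derivative either zero, or stable and positive there. This follows from $\operatorname{Re}(\partial Z/Z)\ge0$. By induction, *all Taylor coefficients of $Z(h,u)$ are non-negative.*

Let $\mathbb E'$ denote expectation under the Gaussian law tilted by $D(\xi,0)$, and put $\phi_y:=\lambda^{-1}\sum_{x\in y}v\xi_x$. Shifting $\xi$ gives
$$\mathbb E'e^{\sum_yh_y\phi_y}=e^{\sum_y h_y^2/2\lambda}\,Z(h)/Z(0).\tag{3.3}$$

*Step 2: moments of $\phi$.* The function $W(r):=\log\mathbb E'e^{r\sum\phi_y}$ is convex and $W(0)=0$. Hence
$$W(h_0)\le W(2h_0)-W(h_0)\le CL^d,$$
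which gives the first claim. Jensen's inequality, translation invariance and the non-negativity of the coefficients give
$$h_0L^d\,\mathbb E'|\phi_0|\le\log\sum_{\text{signs}}\mathbb E'e^{h_0\sum_y\pm\phi_y}\le L^d\log2+W(h_0).$$
So $\mathbb E'|\phi_0|\le C$.

For $h\ge0$, the polynomial $r\mapsto Z(rh)$ is even, by the spin flip, and has no zeros in $\mathbb H$. Therefore $Z(rh)/Z(0)=\prod_l(1+r^2/r_l^2)$ with real $r_l$. By (3.3),
$$\mathbb E'\phi_0^4\le3(\mathbb E'\phi_0^2)^2,\qquad Z(h)/Z(0)\le\exp\Big(\tfrac12\mathbb E'\big(\textstyle\sum h_y\phi_y\big)^2\Big).$$
The first bound and Hölder's inequality give $\mathbb E'\phi_0^2\le3(\mathbb E'|\phi_0|)^2\le C$. Since $\sum_yh^*_y\le C$, the second gives $Z(h^*)\le CZ(0)$.

*Step 3: fermionic moments.* Let $(e_k)$ be any orthonormal basis of $L^2(\mathbb T^d_L)$, and put $f_k:=\sqrt{h^*}e_k$. The Fourier series of $\psi$ converges absolutely, so $\sum_kO_\sigma(f_k)=-is_\sigma\int h^*n_\sigma$ in norm. Hence $Z(0,u)\to Z(h^*)$ as more and more of the $u_k$ are set equal to $1$. Non-negativity of the coefficients then gives, for every $n$,
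$$\omega_{(0)}\Big(\prod_{k\le n}O_\uparrow(f_k)O_\downarrow(f_k)\Big)\le Z(h^*)/Z(0)\le C .$$
By antisymmetry and Hadamard's inequality, this remains true for arbitrary $f_k$ with $\|f_k/\sqrt{h^*}\|_2\le1$. The Cauchy–Schwarz inequality for the form (3.1) extends the bound to any product of such observables $O_\sigma(f_k)$. Formula (3.2) concludes the proof. $\square$

# 4 The flow at small scales

## 4.1 Spaces of interactions

An *interaction* is a translation-invariant series without constant term,
$$V(\psi)=\sum_{k\ge2}\sum_{\mathbf a}\int_{\mathbb R^d}dx\int V_{\mathbf a}(dy)\prod_{i\le k}\psi_{a_i}(x+y_i),$$
with equally many $\psi^+$ and $\psi^-$ of each spin. Two series are identified if they agree on smooth compactly supported fields. We set
$$\|V\|_{R,\tau}:=\inf\sum_{k,\mathbf a}R^k\int e^{\tau\operatorname{diam}y}\,|V_{\mathbf a}|(dy),$$
with the infimum over representations. Restricting $x$ to $\mathbb T^d_L$ gives a functional of periodic fields. The bound (2.2) holds in these norms, with constant terms dropped.

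We use the fermionic tree formula [AR98, SW00]. It states that the term of order $n$ in $\log(e^{\mathcal L_C}e^V)$ is
$$\frac1{n!}\sum_{T}\int dp_T(s)\,\exp\Big(\sum_{i,j}s_{ij}\mathcal L^{ij}_{C'}\Big)\prod_{\{i,j\}\in T}(\mathcal L_C^{ij}+\mathcal L_C^{ji})\prod_{i\le n}V(\psi^i)\Big|_{\psi^i=\psi}\tag{4.1}$$
with $C'=C$. Here $T$ runs over the trees on $\{1,\dots,n\}$, and $\mathcal L^{ij}$ contracts a $\psi^-$ of factor $i$ with a $\psi^+$ of factor $j$. Each $p_T$ is a probability measure on positive semidefinite matrices with unit diagonal.

For general $C'$, let $\mathcal R_{C,C'}V$ be the sum of (4.1) over $n\geq 1$, without the constant terms. On the torus, the periodised tree lines unfold to $\mathbb R^d$. The formula therefore produces $\mathcal R_{C,C^L}V$.

**Lemma 4.1.** *Let $C$ and $C^L$ have Gram constant $\kappa$, and put $\mathsf c:=\max_{|\nu|\le2\ell}\int e^{\tau|x|}|\partial^\nu C|$. For $C'\in\{C,C^L\}$, the term (4.1) has $\|\cdot\|_{R,\tau}$ norm at most $\mathsf c^{n-1}\|V\|^n_{R+\kappa+3,\tau}$. If $\mathsf c\|V\|_{R+\kappa+3,\tau}\le1/2$, then on $\mathbb T^d_L$*
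$$e^{\mathcal L_{C^L}}e^V=\exp\big(L^dE+\mathcal R_{C,C^L}V\big),\qquad|E|\le2\|V\|_{R+\kappa+3,\tau},$$
*with $E$ and $\mathcal R_{C,C^L}V$ analytic in $V$. If also $|\partial^\nu C|\lesssim e^{-\tau|x|}$ for $|\nu|\le 2\ell$, then*
$$\|\mathcal R_{C,C^L}V-\mathcal R_{C,C}V\|_{R,\tau/2}\lesssim e^{-\tau L/4}.$$

**Proof.** For $n=1$ the bound is (2.2). For $n\ge2$ there are $(n-2)!/\prod(d_i-1)!$ trees with degrees $d_i$. Each tree line costs $\mathsf c$, because the total diameter is at most the sum of the diameters of the factors and the lengths of the lines.

The covariance $s_{ij}C'$ has Gram constant $\kappa$. So each field not on a tree line costs $R+\kappa$. A factor with $k$ fields therefore contributes at most
$$\sum_{m\ge1}\frac{k!\,(R+\kappa)^{k-m}}{(k-m)!\,(m-1)!}=k(R+\kappa+1)^{k-1}\le(R+\kappa+2)^k .$$
The same count bounds the constant terms per unit volume. The identity follows, since both sides are analytic in $V$ and have the same Taylor series.

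For the last claim, consider first the configurations of total diameter greater than $L/2$. Half of the weight gives the factor $e^{-\tau L/4}$. On the other configurations, interpolate linearly between $C'=C$ and $C'=C^L$. The derivative selects one line, which is $O(e^{-\tau L/2})$. The number of choices of this line is absorbed by increasing the radius by $1$. $\square$

Define $(\mathcal DV)(\psi):=V(2^{-\gamma}\psi(\cdot/2))$. Working *in units of scale $j$* means making the replacements
$$\psi\to2^{-\gamma j}\psi(2^{-j}\cdot),\qquad C\to2^{-2\gamma j}C(2^{-j}\cdot),\qquad L\to2^jL,\qquad V\to\mathcal D^{-j}V.$$
Since $\gamma>0$, we can enlarge $\kappa$ so that the following holds for all $j$ and $L$. In these units, every covariance whose symbol is bounded in modulus by $\hat G_j$ has Gram constant $\kappa$, and so does its periodisation. For $t\in[j-1,j]$ and $j\ge2$, the covariance $G_{t,j}$ and its derivatives have uniform Gaussian decay.

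Fix $R\ge100(\kappa+1)$ with $(1-2^{-\gamma})R\ge3\kappa+3$. Let $\mathcal B$ be the Banach space of interactions with the norm $\|\cdot\|_{R,1}$.

In units of scale $j$, write
$$U_j=Z_je^{V_j},\qquad V_j=e^{-\mathcal L_{G_j}}K_j .$$
As long as $K_j$ is small, Lemma 4.1 gives $K_{j-1}=\mathcal F^L_j(K_j)$, where
$$\mathcal F_j^L:=\mathcal D\,e^{\mathcal L_{G_{j-1}}}\,\mathcal R_{G_{j-1,j},\,G^L_{j-1,j}}\,e^{-\mathcal L_{G_j}} .$$
The dilation recovers the lost radius and weight, because $\|\mathcal DV\|_{R,1}\le2^d\|V\|_{2^{-\gamma}R,1/2}$. So, on a fixed ball of $\mathcal B$, these maps are analytic and satisfy, uniformly in $j\ge2$,
$$\mathcal F_j^\infty=\mathcal D+\mathcal N_j,\qquad\|\mathcal N_j(K)\|\lesssim\|K\|^2,\qquad\|\mathcal F^L_j(K)-\mathcal F_j^\infty(K)\|\lesssim e^{-2^jL/4}.\tag{4.2}$$

The *local* interactions are spanned by $\mathsf q:=\int n_\uparrow n_\downarrow$ and by the terms $\int\psi^+_\sigma\partial^\nu\psi^-_\sigma$ with $|\nu|<\ell$. These are eigenvectors of $\mathcal D$ with eigenvalues $2^\delta$ and $2^{\alpha-|\nu|}$. We call the exponents their *dimensions*.

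A $\mathcal D$-invariant closed complement $\mathcal B_{\rm irr}$ is defined by two conditions. The quartic density vanishes on constant fields, and the symbols of the quadratic part are $O(|p|^\ell)$.

**Lemma 4.2.** *On $\mathcal B_{\rm irr}$ we have $\|\mathcal D^n\|\lesssim2^{nD_0}$, where $D_0:=\max\{\alpha-\ell,\delta-1,\delta-2\gamma\}<\delta$.*

**Proof.** The map $\mathcal D^n$ multiplies a term with $k$ fields and $m$ derivatives by $2^{n(d-k\gamma-m)}$, and it divides diameters by $2^n$. This settles the terms with $k\ge6$, with $k=4$ and $m\ge1$, and with $k=2$ and $m\ge\ell$.

In the remaining quadratic terms, move the derivatives onto the second field. Then Taylor expand it about the position of the first, up to total order $\ell$. In the remaining quartic terms, expand to first order. The local terms sum to zero on $\mathcal B_{\rm irr}$. The remainders are of the types already treated, times a power of the diameter. For $n\ge1$ this power is absorbed by the weight. $\square$

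We replace the norm on $\mathcal B_{\rm irr}$ by the equivalent norm $\sup_n2^{-nD_0}\|\mathcal D^nK\|$. We then norm $\mathcal B$ as the $\ell^1$ sum of $\mathcal B_{\rm irr}$ and the local eigenspaces.

## 4.2 The counterterms

The second-order part of $\mathcal N_j$ is
$$\mathcal Q_j(K)=\tfrac12\mathcal D\Big(e^{\mathcal L^\times_{G_j}}-e^{\mathcal L^\times_{G_{j-1}}}\Big)K(\psi^1)K(\psi^2)\Big|_{\psi^i=\psi},\qquad\mathcal L^\times:=\mathcal L^{12}+\mathcal L^{21}.$$
On constant fields, $e^{\mathcal L_C^\times}n_\sigma(x)n_\sigma(y)=2C(x-y)n_\sigma-C(x-y)^2$. Hence, for $\delta=0$, the $\mathsf q$-component of $\mathcal Q_j(\mathsf q)$ is
$$a_j=2\int(G_j^2-G_{j-1}^2)\,dx .$$
Since $G_{j-1}$ and $G_{j-1,j}$ are positive kernels, $a_j$ lies between two positive constants.

For $\delta=0$, fix $g_{j_0}>0$ small, depending only on $d$. Define $g_j>0$ for $j>j_0$ by $g_{j-1}=g_j+a_jg_j^2$. Then $g_j\asymp(g_{j_0}^{-1}+j-j_0)^{-1}$. For $\delta>0$, choose $j_0=j_0(\lambda)$ so that $g_{j_0}=\lambda2^{-\delta j_0}$ is small. Below, $\theta>0$ may decrease from line to line.

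**Proposition 4.3.** *For $j_0\le N\le\infty$, the recursion $K_{j-1}=\mathcal F^\infty_j(K_j)$ has a solution $(\bar K^N_j)_{j_0\le j\le N}$ which is real and invariant under $O(d)$ and the spin flip. It satisfies*
$$\|\bar K^N_j\|\le C(d,\gamma)\,g_j,\qquad\bar K_j^N=g_j\mathsf q+(\text{quadratic})+o(g_j),\qquad\|\bar K^N_j-\bar K_j^\infty\|\lesssim\varepsilon_N^\theta .$$
*The potential determined by $\bar K^N_N$ has the form (1.1) with $\mu=h=0$, and with $\lambda_N,P_N$ as in Theorem 1.1.*

**Proof.** *The case $\delta>0$.* Let $\Pi$ project onto the local terms of dimension at least $2\delta$. These are quadratic, with $|\nu|\le6\gamma-d$. On the range of $1-\Pi$ we have $\|\mathcal D\|\le2^D$ for some $D\in[\delta,2\delta)$.

Put $K_j=g_j\mathsf q+y_j$. The recursion holds if
$$y_j=\sum_{j<i\le N}\mathcal D^{i-j-1}(1-\Pi)\mathcal N_i(K_i)-\sum_{j_0<i\le j}\mathcal D^{i-j-1}\Pi\,\mathcal N_i(K_i).\tag{4.3}$$
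We set $y_j:=0$ for $j>N$. Choose $\beta\in(D/\delta,2)$. On the complex ball $\sup_jg_j^{-\beta}\|y_j\|\le2$, the right-hand side of (4.3) is $O((1+j-j_0)g_j^2)$.

Since $g_{j_0}$ is small, Cauchy's estimate shows that this map is a contraction of the unit ball, uniformly in $N$. The maps for $N$ and for $\infty$ differ by $O(2^{-\theta N})$, and so do their fixed points. Finally, $y_N$ lies in the range of $\Pi$.

*The case $\delta=0$.* Let $\zeta$ be a local quadratic term of dimension $0$, so that its symbol is homogeneous of degree $\alpha$. We first check that the terms of $\mathcal Q_j(g\mathsf q+\zeta)$ which involve $\zeta$ have no component of dimension $0$.

- One line between $\mathsf q$ and $\zeta$ gives a quartic term which vanishes on constant fields.
- Two lines between $\mathsf q$ and $\zeta$ give a mass term.
- The $\zeta\zeta$ term has a symbol which is $O(|p|^{2\alpha})$.

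Let $b_j$ be the quadratic component of dimension $0$ of $\mathcal Q_j(\mathsf q)$, and put $\bar\zeta_j:=\sum_{i>j}g_i^2b_i=O(g_j)$. Write
$$K_j=(g_j+y_j)\mathsf q+\bar\zeta_j+\zeta_j+w_j,$$
where $\zeta_j$ is quadratic of dimension $0$ and $w_j$ has no component of dimension $0$. Use the norm
$$\sup_j\max\big\{g_j^{-3/2}|y_j|,\ g_j^{-5/4}\|\zeta_j\|,\ g_j^{-7/4}\|w_j\|\big\}.$$
On the complex ball of radius $2$, the recursion reads
$$y_{j-1}=(1+2a_jg_j)y_j+O(g_j^{11/4}),\qquad\zeta_{j-1}=\zeta_j+O(g_j^{5/2}),\qquad w_{j-1}=\mathcal Dw_j+O(g_j^2).$$

Sum the first equation from $y_{j_0}=0$ and the second from $\zeta_N=0$. Sum the third as in (4.3), with $\Pi$ the projection onto positive dimensions. Since $\prod_{k=i}^j(1+2a_kg_k)^{-1}\asymp(g_j/g_i)^2$, the three results are bounded, up to constants, by
$$g_j^2\sum_{j_0<i\le j}g_i^{3/4}\lesssim g_j^{7/4},\qquad\sum_{i>j}g_i^{5/2}\lesssim g_j^{3/2},\qquad g_j^2 .$$
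Each gains a factor $g_j^{1/4}$ over its weight. So we again have a uniform contraction, and the maps for $N$ and $\infty$ differ by $O(g_N^{1/4})$. The interaction $K_N$ is local, and $\lambda_N=g_N+y_N>0$.

In both cases the iteration preserves reality and the symmetries. The local quadratic terms are therefore given by a real polynomial in $-\Delta$. Undoing the Wick ordering only adds a mass term. $\square$

## 4.3 The mass and the external field

Let $\mathsf n_\pm:=\int(n_\uparrow\pm n_\downarrow)$ and $\Lambda:=2^\alpha$.

**Proposition 4.4.** *There are $z_N^\pm$ as in Theorem 1.1 and numbers $c_j^\pm>0$ with $\Lambda^{3/4}\le c^\pm_{j-1}/c_j^\pm\le\Lambda^{5/4}$, and with $c_j^\pm\asymp\Lambda^{-j}$ if $\delta>0$, for which the following holds.*

*Let $h\in\mathbb C$. Suppose that $J$ is large and that $\mathsf m:=|\mu|c^+_J+|h|c_J^-$ is below a constant depending only on $d,\gamma$. Then, for large $N$, the flow $K_j^{L,N}$ of (1.1) is defined for $J\le j\le N$ and is holomorphic in $h$. It satisfies:*

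1. *$\sup_j\|K_j^{L,N}\|\lesssim\mathsf m+o(1)$ and $\|K_J^{L,N}+\mu c_J^+\mathsf n_++ihc_J^-\mathsf n_-\|\lesssim\mathsf m^2+o(1)$. The constants depend only on $d,\gamma$, and $o(1)\to0$ as $N\to\infty$ and then $J\to\infty$.*
2. *$\|K^{L,N}_j-K_j^{L',N'}\|\lesssim\varepsilon_N^\theta+e^{-L/4}\mathbf 1_{L\ne L'}$ for $L\le L'$ and $N\le N'$, where $K_j^{L,N}:=0$ for $j>N$.*
3. *The limit is $O(g_j)$ and has the form $g_j\mathsf q+(\text{quadratic})+o(g_j)$.*

**Proof.** *The linearised flow.* The operator $T_j:=D\mathcal F^\infty_j(\bar K_j^N)=\mathcal D+O(g_j)$ is real and commutes with the spin flip. On the invariant complement of $\mathsf n_\pm$ we have $\|\mathcal D\|<\Lambda$.

Solve $v_{j-1}=T_jv_j$ starting from a multiple of $\mathsf n_\pm$ at $j=N$. Write $v_j^\pm=c_j^{\pm,N}(\mathsf n_\pm+r_j)$ with $r_j$ in that complement. Then
$$c^{\pm,N}_{j-1}/c_j^{\pm,N}=\Lambda+O(g_j),\qquad r_{j-1}=\frac{\mathcal Dr_j+O(g_j)}{\Lambda+O(g_j)},\qquad r_N=0 .$$
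The map $r_j\mapsto r_{j-1}$ is a uniform contraction of the unit ball, so $\|r_j\|\lesssim g_j$. By Proposition 4.3, increasing $N$ changes $r_j$ and the ratios $c^{\pm,N}_{j-1}/c_j^{\pm,N}$ by $O(\varepsilon_N^\theta)$.

Normalise by $c^{\pm,N}_N=\Lambda^{-N}$ if $\delta>0$, and by $c_{j_0}^{\pm,N}=\Lambda^{-j_0}$ if $\delta=0$. Set $z_N^\pm:=\Lambda^Nc_N^{\pm,N}$. Since $\sum g_j<\infty$ when $\delta>0$, in both cases the limits $c_j^\pm:=\lim_Nc_j^{\pm,N}$ exist and are positive. Moreover $v_j^\pm$ converges at rate $\varepsilon_N^\theta$, uniformly in $j$.

*The full flow.* Put $v_j:=-\mu v^+_j-ihv^-_j$ and $K_j=\bar K_j^N+v_j+e_j$. The potential (1.1) corresponds to $e_N=0$. For $j\geq J$, the maps $\mathcal F_j^L$ are $\Lambda^{5/4}$-Lipschitz on a small ball. By (4.2),
$$\|e_{j-1}\|\le\Lambda^{5/4}\|e_j\|+C\|v_j\|^2+Ce^{-2^jL/4},\qquad\|v_j\|\lesssim\mathsf m\Lambda^{-3(j-J)/4}.$$
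By downward induction, the flow stays in that ball and
$$\|e_j\|\lesssim\mathsf m^2\Lambda^{-3(j-J)/2}+e^{-2^j/4}.$$
This proves claims 1 and 3.

For claim 2, the Lipschitz bound and (4.2) give the dependence on $L$. Now fix $L$ and a scale $I\in[J,N]$. For $j\ge I$, the difference is $O(\varepsilon_N^\theta+\Lambda^{-3I/2})$ by the bounds above. For $j<I$, it is at most $\Lambda^{5I/4}$ times this quantity. Choosing $\Lambda^{-3I/2}\asymp\varepsilon_N^\theta$ gives the rate $\varepsilon_N^{\theta/6}$. $\square$

# 5 Solution at arbitrary coupling

## 5.1 The equation at small scales

Put $R_0:=R/4$, and take $J$ large and $\mathsf m$ small in Proposition 4.4.

**Lemma 5.1.** *If $|\Psi_J|_J\le R_0/2$, then (2.3) has a solution on $[J,N]$ with $|\Psi_t|_t\le R_0$. The datum $\Psi_J$ may take values in $\hat{\mathcal G}$. Two such solutions with $L\le L'$ and $N\le N'$ satisfy*
$$\sup_{t\ge J}2^{-\theta t}|\Psi_t-\Psi'_t|_{t,\eta}\lesssim|\Psi_J-\Psi_J'|_{J,\eta}+\varepsilon_N^\theta+L^{-\eta}\mathbf 1_{L\ne L'} .$$

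**Proof.** For $t\in(j-1,j]$ we have $U_t=Z_te^{V_t}$. In units of scale $j$,
$$V_t=\mathcal R_{G_{t,j},G^L_{t,j}}e^{-\mathcal L_{G_j}}K_j,\qquad\|V_t\|_{R/2,1}\lesssim\|K_j\|.$$
The drift $B_t=\dot G_t\nabla V_t$ is given by exponentially decaying kernels, so it extends to non-periodic fields. For $|\psi|_t,|\varphi|_t\le R_0$,
$$|B_t(\psi)-B_t(\varphi)|_{t,\eta}\lesssim\|K_j\|\,|\psi-\varphi|_{t,\eta},\qquad B_t(0)=0.\tag{5.1}$$

We have $|\cdot|_{t,\eta}\le2^{-\gamma(t-s)}|\cdot|_{s,\eta}$ for $s\le t$, and $\sup_j\|K_j\|$ is small. So the Picard map is a contraction of the ball $\sup_t|\Psi_t|_t\le R_0$. It also contracts the norm in the statement. Changing $(L,N)$ changes the drift by the amount in Proposition 4.4(2), and changes the stopped noise by $O(2^{-\theta N}+L^{-\eta}\mathbf 1_{L\neq L'})$ in that norm, by (2.1). $\square$

## 5.2 The massive regime

Let either $h=0$ and $\mu$ be large, or $\mu$ be fixed and $h>0$ be large. Put $\mu_+:=\max\{\mu,0\}$, and fix a small $\mathsf m_0=\mathsf m_0(d,\gamma)$. Let $J$ be the first scale with $\mu_+c_J^++hc_J^-\le\mathsf m_0$. It tends to infinity with the large parameter. Define
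$$m_\sigma:=2^{\alpha J}(\mu_+c_J^++is_\sigma hc_J^-),\qquad\text{so that}\quad\operatorname{Re}m_\sigma\ge0,\quad|m_\sigma|\asymp\mathsf m_02^{\alpha J}.$$
By Proposition 4.4, $V_J=-\sum_\sigma m_\sigma\int n_\sigma+\tilde V$. In units of scale $J$ we have $\|\tilde V\|_{R-\kappa,1}\lesssim\mathsf m_0^2$, once the large parameter and $N$ are large enough. This requirement defines $\mu_0$ and $h_0(\mu)$.

We drop the spin index and set, for $t\le J$,
$$Q_t:=(1+mG_{t,J})^{-1},\qquad C_t:=G_{t,J}Q_t=\int_t^JQ_r^2\dot G_r\,dr .$$
Note that $|\hat Q_t|\le1$ and $Q_t=1-mC_t$.

**Lemma 5.2.** *There is $c>0$ such that, with constants independent of $J$ and $\mathsf m_0$,*
$$|\partial^\nu(Q_r^2\dot G_r)(x)|\lesssim_\nu\frac{2^{(d+|\nu|-\alpha)r}e^{-2c2^r|x|}}{(1+|m|2^{-\alpha r})^2},\qquad\int_0^J2^{-|\nu|J}\big\|e^{c|x|}\partial^\nu(Q_r^2\dot G_r)\big\|_{L^1}dr\lesssim_\nu\frac1{|m|}.$$

**Proof.** For $r\ge1$ we have $\hat G_{r,\infty}(p)=2^{-\alpha r}k(4^{-r}(1+p\cdot p))$, where
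$$k(v):=\frac1{\Gamma(\alpha/2)}\int_0^1\zeta^{\alpha/2-1}e^{-\zeta v}d\zeta .$$
The function $k$ is entire and positive on $\mathbb R$, and $v^{\alpha/2}k(v)\to1$ as $v\to\infty$ with $|\arg v|\le\pi/4$. Hence, for $c$ small and $|\operatorname{Im}p|\le2c2^r$,
$$|\arg\hat G_{r,\infty}(p)|\le\pi/4,\qquad|\hat G_{r,\infty}(p)|\gtrsim(2^r+|p|)^{-\alpha}.$$
The same holds for $r<1$, since then $G_{r,\infty}=(1-r)G+rG_{1,\infty}$.

On this strip $|m\hat G_{J,\infty}|\lesssim\mathsf m_0$, and $|\arg m|\le\pi/2$. Therefore
$$|1+m\hat G_{r,J}|\gtrsim1+|m|(2^r+|p|)^{-\alpha}.$$
The symbol of $\dot G_r$ is $O(2^{-\alpha r}e^{-4^{-r}|p|^2/8})$ on the strip. Shifting the Fourier contour gives the first bound. Integrating in $x$ and $r$ gives the second. $\square$

In units of scale $J$, Lemma 4.1 now applies to $C_t$ with $\tau=c2^{-J}$ and $\mathsf c\lesssim1/\mathsf m_0$. So $\tilde V_t:=\mathcal R_{C_t,C_t^L}\tilde V$ satisfies $\|\tilde V_t\|_{R/2,\tau}\lesssim\mathsf m_0^2$. It converges in $\|\cdot\|_{R/2,\tau/2}$ at rate $\varepsilon_N^\theta+e^{-c'L}$. Completing the square gives
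$$U_t(\psi)=Z_t\exp\Big(-\sum_\sigma m_\sigma\int\psi^+_\sigma Q_t\psi^-_\sigma+\tilde V_t(Q_t\psi)\Big).\tag{5.2}$$
The ratio $Z_t/Z_J$ equals $\prod_\sigma\det(1+m_\sigma G^L_{t,J})$ times $e^{O(L^d)}$. Each determinant has modulus between $1$ and $e^{O(L^d)}$. Using Lemma 4.1 for the scales above $J$, we get for every fixed $J'\ge J$
$$\big|\log|Z_t/Z_{J'}|\big|\lesssim L^d,\qquad t\le J'.\tag{5.3}$$

**Proof of part 3 of Theorem 1.1.** Put $\Phi_t:=Q_t\Psi_t$ on $[0,J]$. Since $\dot Q_t=m\dot G_tQ_t^2$, formula (5.2) turns (2.3) into
$$\Phi_t=\int_0^tQ_r\,dX^L_r+\int_0^tQ_r^2\dot G_r\nabla\tilde V_r(\Phi_r)\,dr .$$
The first term has $|\cdot|_J\le\kappa$. By Lemma 5.2, the second has Lipschitz constant $O(\mathsf m_0)$ in $\sup_t|\cdot|_{J,\eta}$ on the ball $\sup_t|\Phi_t|_J\le R_0/2$. So there is a solution in this ball.

Integration by parts and (2.1) show that the first term converges at rate $L^{-\eta}$ in the weighted norm. Hence $\Phi$ converges at rate $\varepsilon_N^\theta+L^{-\eta}$. The process $\Psi_t=(1+mG_{t,J})\Phi_t$ is then bounded and converges at the same rate. Since $\Psi_J=\Phi_J$, Lemma 5.1 concludes the proof. $\square$

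**Proof of Theorem 1.2 in the massive regime.** Let $V_0$ be the exponent in (5.2) at $t=0$. Apply Lemma 2.1 and shift the Gaussian field. This shows that, up to fixed signs, the cumulants satisfy
$$\mathcal K_k(\Psi_t(f_1),\dots,\Psi_t(f_k))-\mathcal K_k(X_t(f_1),\dots,X_t(f_k))=D^kV_0(0)[G_tf_1,\dots,G_tf_k].\tag{5.4}$$
Take $t=N$. Since $\tilde V_0$ converges, so do all moments. The kernels of $\tilde V_0$, $Q_0$ and $G$ have exponential moments. So each limiting cumulant that involves both groups of test functions obeys the bound in part 1. The covariance is a sum of products of cumulants, each containing such a factor. This proves part 1, with constants locally uniform in real $h\ge h_0$.

For part 2, use the limit process and put $f_j:=G_j^{-1}GF_j$. By (5.4), it suffices to estimate the cumulants of $\Psi_j(f_j)$. In units of scale $j$, the $f_j$ are bounded in Schwartz space and have Fourier support in a fixed annulus. Hence $\dot G_tf_j$ is $O(e^{-c4^{j-t}})$ in every Sobolev norm. By (5.1),
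$$(\Psi_j-X_j)(f_j)=\int_0^jB_t(\Psi_t)(f_j)\,dt=O(g_j).$$
This gives the two-point bound.

By (5.1) we also have $|\Psi_t-X_t|_t\to0$ as $t\to\infty$. Proposition 4.4(3) then gives
$$(\Psi_j-X_j)(f_j)=2^{\delta j}g_j\int_0^j\big(\dot G_t\nabla\mathsf q(X_t)\big)(f_j)\,dt+(\text{linear in }X)+o(g_j).$$
The covariance in part 2 is the fourth cumulant of the four components. The linear terms do not contribute to it at first order. By Wick's rule it equals, up to sign and up to $o(g_j)$,
$$2^{\delta j}g_j\int_0^j\!\!\int4\,(\dot G_tf_j)(G_tf_j)^3\,dx\,dt=2^{\delta j}g_j\int(GF_j)^4dx\sim g_j\int\big((-\Delta)^{-\alpha/2}F\big)^4dx .\qquad\square$$

## 5.3 The measure in an arbitrary field

**Proof of Theorem 1.2.** Fix $\mu$ and let $I:=[h_0,h_0+1]$, with $h_0=h_0(\mu)$. By Theorem 3.1, the moments of $\omega^{L,N}$ are holomorphic in $h\in\mathbb H$. Along any sequence $L,N\to\infty$ they converge on $I$. By Corollary 3.2 and Remark 3.3, they are therefore locally bounded on $\mathbb H$. Vitali's theorem gives convergence on all of $\mathbb H$, to a limit that does not depend on the sequence. Corollary 3.2 passes to the limit.

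For part 1, normalise the $f_i$ to have norm $1$. Choose a disc, relatively compact in $\mathbb H$, which contains $h$ and $I$. By Corollary 3.2 the covariance is $O_k(1)$ on this disc, and on $I$ it is $O_k(e^{-cD})$. The two-constants theorem gives the bound $O_k(e^{-c\varpi D})$ at $h$. Here $\varpi>0$ is the harmonic measure of $I$ in the slit disc, seen from $h$.

For part 2, the observables $O_\sigma:=-is_\sigma(n_{\sigma,j}-\omega(n_{\sigma,j}))$ are elementary. At $h_0$ we have shown that
$$|\omega^V(O_\sigma)|\lesssim g_j,\qquad|\omega^V(O_\uparrow O_\downarrow)|\asymp g_j .$$
Corollary 3.2, used in both directions, gives the same estimates at $h$. The covariance is $\omega^V(O_\uparrow O_\downarrow)+O(g_j^2)$, which proves the claim. $\square$

## 5.4 Zero field, and the FBSDE for arbitrary parameters

**Proof of Theorem 1.3.** By Lemma 4.1, $Z_{j-1}/Z_j=\exp((2^jL)^dE_j(h))$. For large $j$, Proposition 4.4 shows that $E_j$ is bounded and holomorphic on $|h|\le c2^{\alpha j}$. It is even in $h$, by the spin flip. Hence
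$$|E_j(h)-E_j(0)|\lesssim|h|^22^{-2\alpha j}.$$
Since $d-2\alpha=-\delta<0$, we can sum over $j$. For $J$ large this gives
$$\big|\log|Z_J(h)/Z_J(0)|\big|\lesssim L^d,\qquad|h|\le2h_0 .$$
Combining this with (5.3) at $h_0$ and at $2h_0$, we get
$$\big|\log\big(Z_t(h)/Z_J(0)\big)\big|\lesssim L^d,\qquad t\le J,\quad h\in\{h_0,2h_0\}.$$
So Proposition 3.4 applies, uniformly in $L$, $N$ and $t\le J$. Its first conclusion gives
$$Z_t(0)\ge e^{-CL^d}Z_J(0),\qquad t\le J.\tag{5.5}$$

Its second conclusion, at $t=0$, gives the moment bound. Indeed, the periodisation $f^L$ of $f$ satisfies
$$\|f^L/\sqrt{h^*}\|_2\lesssim\sup_x(1+|x|)^{2d+2}|f(x)|.$$
Convergent subsequences exist by a diagonal argument, since Schwartz space is separable. $\square$

**Proof of parts 1 and 2 of Theorem 1.1.** By Theorem 3.1, $Z_t\ne0$ for all $t$. Part 1 follows from Lemmas 2.1 and 2.2.

For part 2, fix $L$ and take $J$ large. For $t\le J$,
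$$U_t/Z_J=\exp(\mathcal L_{G_{t,J}^L})\,e^{V_J}.$$
By (2.2) and Proposition 4.4, this functional is bounded in $[\cdot]_1$, in units of scale $J$, and converges at rate $\varepsilon_N^\theta$. Both statements are uniform in $t$.

We claim that $|Z_t/Z_J|$ is bounded below, uniformly in $t\le J$ and $N$. For $h=0$ and $\delta>0$, this is (5.5).

For $h\in\mathbb H$, choose a bounded disc in $\mathbb H$ containing $h$ and $h_0$. Take $J$ so large that Proposition 4.4 applies on the whole disc. There $Z_t/Z_J$ is holomorphic, bounded by a constant $M$, and free of zeros. So $\log(M/|Z_t/Z_J|)$ is a non-negative harmonic function. It is bounded at $h_0$ by (5.3), hence at $h$ by Harnack's inequality. This proves the claim.

Consequently, on a small ball around $0$, the drifts $B_t$ with $t\le J$ are Lipschitz uniformly in $N$ and converge at rate $\varepsilon_N^\theta$. Apply Lemma 2.2 with a small $\rho$ independent of $N$. By Gronwall's lemma, the equation driven by $\hat X$ has a solution $\hat\Psi$ on $[0,J]$ inside that ball. It satisfies $|\hat\Psi_J|_J\le R_0/2$ and converges at rate $\varepsilon_N^\theta$.

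Lemma 5.1 continues $\hat\Psi$ to all times, with the required bounds. By uniqueness, $\Psi^{L,N}=\pi\hat\Psi$. Since $\pi$ is bounded and does not depend on $N$, the bounds carry over to $\Psi^{L,N}$. $\square$
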